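\documentclass[english]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\MM}{\mathbb M}
\newcommand{\KK}{\mathbb K}
\newcommand{\cK}{\mathcal K}
\newcommand{\q}{\mathbf q}
\newcommand{\rr}{\mathbf r}

\begin{document}

\title{Naming a large indiscernible sequence in $NIP$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a predicate for an indiscernible sequence, of any order type, preserves $NIP$ as soon as the model realizes local types over the sequence up to finitely many exceptions. Every indiscernible set satisfies this condition. Hence naming an arbitrary indiscernible set preserves $NIP$, and also stability, with no smallness assumption. For sequences that are not sets some assumption is needed, even in order type $\mathbb R$.
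\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $T$ is a complete $NIP$ theory in a language $L$, $M\models T$, and $I$ is an infinite indiscernible sequence of distinct elements of $M$ (for tuples, pass to $T^{eq}$). We name $I$ by a predicate $P$ and write $T_P=Th(M,I)$. The sequence is \emph{small} if $M$ is $|I|^+$-saturated. Our starting point is the following.

\begin{thm}\label{known}
Let $J$ be a small indiscernible sequence in $N\models T$, indexed by a dense complete order without endpoints.

1) $Th(N,J,<)$ depends only on $T$ and the EM-type of $J$.

2) In this theory every formula is equivalent to one built from $L$-formulas and $<$ by connectives and quantifiers over $J$.

3) $J$ is stably embedded, and its induced structure is the pure order.

4) $Th(N,J,<)$ is $NIP$.
\end{thm}

\begin{rem}
Points 1)--3) are due to Baldwin and Benedikt \cite{BB}. Point 4) is the main theorem of Chernikov and Simon \cite{CS0}. All four are stated in \cite[Section 3.1]{CS1}, without a symbol for the order. To get the form above, add a saturated dense linear order as a new sort and pair each term of $J$ with its index.
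\end{rem}

Chernikov and Simon later extended 4) to small sequences of any order type \cite[Theorem 49]{CS2}, and showed there that a sequence which is not small may produce $IP$. Less is known without smallness, even for stable $T$. Baizhanov and Baldwin \cite{BaBa} give a sufficient condition for stability of a pair in terms of benign sets. Subsets of superstable structures are weakly benign by \cite{BBS}, where the stable case is left as a conjecture. Conant and Laskowski \cite{CL} treat arbitrary subsets of weakly minimal structures.

We replace smallness by a weaker condition.

\begin{defn}
$I$ is \emph{almost small} in $M$ if the following holds for every tuple $e$ in an elementary extension of $M$ and every finite set $\Delta$ of $L(M)$-formulas $\phi(x,\bar y)$. There are $e'\in M$ and a finite $F\subset I$ such that
\[
\models\phi(e,\bar a)\leftrightarrow\phi(e',\bar a)\qquad\text{for all }\phi\in\Delta\text{ and all }\bar a\text{ from }I\setminus F .
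\]
\end{defn}

Our main result, Theorem \ref{main}, says that \emph{$T_P$ is $NIP$ whenever $I$ is almost small}. A small sequence is almost small with $F=\emptyset$, so this contains the preservation theorems of \cite{CS0,CS2}. For indiscernible sets the condition always holds. Thus \emph{naming any indiscernible set preserves $NIP$}, and \emph{naming any indiscernible sequence preserves stability} (Corollaries \ref{sets} and \ref{stable}).

The proof compares $M$ with a saturated extension $N$. An element of $N$ can be imitated in $M$, except at a few points of $I$. We remove these exceptions by choosing the element to depend as much as possible on Morley sequences from the pair. The picture comes from Simon's work on domination in non-distal theories \cite{Si}. In particular, Lemma \ref{sbc} is a form of his strong base change lemma, and Lemma \ref{move} adapts his treatment of domination.

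\section*{The small pair}

We will name more than $I$. Embed the order of $I$ in a dense complete order $K$ without endpoints. Let $\cK$ be any $NIP$ expansion of $(K,<,I)$, for instance by arbitrary unary predicates (coloured orders are $NIP$, see \cite{Guide}). Write $(M,\cK)$ for the two-sorted structure in which the points of $I$ belong to both sorts. A formula is \emph{bounded} if it is built from $L$-formulas and $\cK$-formulas by connectives and quantifiers over $K$.

Besides Theorem \ref{known} we use two facts.

\begin{fact}[{\cite[Theorem 5.2]{BB}, see also \cite{Guide}}]\label{shrink}
For every $L$-formula $\delta(z,\bar y)$ there is $k_\delta$ with the following property. Given $e$, any indiscernible sequence can be cut into at most $k_\delta$ convex pieces so that, for $\bar q$ from the sequence, the truth value of $\delta(e,\bar q)$ depends only on the order type of $\bar q$ and the pieces containing its entries.
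\end{fact}

\begin{fact}[{\cite[Section 2]{JS}}]\label{js}
If the induced structure on a stably embedded definable set in an $NIP$ structure is expanded to an $NIP$ structure, then the whole expansion is $NIP$.
\end{fact}

Take a $|K|^+$-saturated $N\succ M$, and extend $I$ to an indiscernible sequence $J\subset N$ indexed by $K$. By Theorem \ref{known} and Fact \ref{js}, the structure $(N,\cK)$ is $NIP$. Call its language $L^+$; it has no symbol for $M$ or $J$.

Let $(\UU,\MM,\KK,Q)$ be a monster model of the structure $B^*=(N,M,\cK,J)$. We write $P$ for the copy of $I$ in it, and identify $Q$ with $\KK$ as an ordered set. The sets called $A$ and $D$ below have cardinality less than its degree of saturation. Elements of $\MM\cup\KK$ are called \emph{real}, and $B=M\cup K$. Let $\VV\succ\UU$ be a much larger monster model of $T$. We write $\equiv$ for equality of $L$-types and $\equiv^+$ for equality of $L^+$-types.

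A finite $C\subset\KK$ \emph{controls} a formula $\phi(\bar y)$ on $P$ if, for $\bar q$ from $P$, the truth value of $\phi(\bar q)$ depends only on the order type of $\bar q$ over $C$. By Fact \ref{shrink}, completeness of $K$ and elementarity, each $\delta(e,\bar y)$ with $e\in\UU$ is controlled by at most $k_\delta$ points.

A set $A\subset\UU\cup\KK$ is \emph{closed} if $A\cap\KK\prec\KK$ and each $\delta(e,\bar y)$ with $e$ from $A$ is controlled by at most $k_\delta$ points of $A\cap\KK$. The set $B$ is closed, and any set can be made closed by adding points of $\KK$. A \emph{gap} of a closed set $A$ is a class of $P\setminus A$ under having the same position relative to $A\cap\KK$. By elementarity and saturation, a gap contains points infinitely far in $P$ from any given point of it, on both sides.

The first lemma is where points 1) and 2) of Theorem \ref{known} are used.

\begin{lem}\label{realize}
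Let $A\subset\UU$ and let $\Sigma(x)$ be a consistent set of $L(AP)$-formulas. Suppose that for each $\phi$ and each $e$ from $A$, whether $\phi(x,e,\bar q)\in\Sigma$ depends only on the order type of $\bar q$ over some finite subset of $\KK$. Then $\Sigma$ is realized in $\UU$.
\end{lem}

\begin{proof}
By saturation, and taking conjunctions, we may assume that $\Sigma=\{\phi(x,e,\bar q):\bar q\in Z\}$, where $Z\subseteq P^r$ is a union of order types over some $\bar c\in\KK$. Let $b\in\VV$ realize $\Sigma$.

Extend $Q$ to a sequence $Q^*$ indexed by its Dedekind completion. By Fact \ref{shrink} and compactness we can arrange that moving new points slightly to the left into $Q$ does not change the truth value of any given formula over $eb$. By Theorem \ref{known}, $(\VV,Q^*,<)$ and $(\UU,Q,<)$ are elementarily equivalent. On $Q^*$ the formula $\phi(b,e,\bar y)$ is equivalent to a quantifier-free order formula $\pi(\bar y,\bar\gamma)$, with $\bar c\subseteq\bar\gamma\in Q^*$.

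Let $\Theta(\bar w)$ say that there is $x$ such that $\phi(x,e,\bar y)\leftrightarrow\pi(\bar y,\bar w)$ for all $\bar y$ from the sequence. By Theorem \ref{known} we can rewrite $\Theta$ with quantifiers over the sequence only. Each $L(e)$-formula is given on $Q$ and on $Q^*$ by one and the same order formula over $Q$. So $\Theta$ is equivalent in both pairs to the same quantifier-free order formula over $Q$. It holds of $\bar\gamma$ in $(\VV,Q^*)$. Hence it holds in $(\UU,Q)$ of any $\bar w$ obtained by moving the new points $\gamma_i$ slightly to the left. Let $b'\in\UU$ be a witness.

Since $\KK$ is definably complete, $P$ accumulates at a new point $\gamma_i$ either from both sides or from neither. In the second case we choose $w_i$ with $P\cap[w_i,\gamma_i]=\emptyset$. Now let $\bar q\in Z$. At each $\gamma_i$ of the first kind, move the entries of $\bar q$ in $(w_i,\gamma_i)$ to points of $P$ just right of $\gamma_i$, and an entry equal to $w_i$ to a point of $P$ just left of $\gamma_i$. We get $\bar q^*\in Z$ with $\pi(\bar q,\bar w)\leftrightarrow\pi(\bar q^*,\bar\gamma)$. The right side is true, so $\phi(b',e,\bar q)$ holds.
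\end{proof}

A bijection $f:A\to A'$ between closed sets, respecting the sorts, is a \emph{similarity} if it is $\cK$-elementary on $A\cap\KK$ and satisfies the following. For every $\delta$ and every $e$ from $A$ there is a finite $C\subset A\cap\KK$ such that $\delta(e,\bar q)\leftrightarrow\delta(f(e),\bar q')$ whenever $\bar q,\bar q'$ from $P$ have corresponding order types over $C$ and $f(C)$.

\begin{lem}\label{sim}
The similarities are exactly the $L^+$-elementary maps between closed sets. In particular, tuples from $\UU$ with the same $L$-type over $AP$ have the same $L^+$-type over $A$.
\end{lem}

\begin{proof}
An elementary map between closed sets is clearly a similarity. For the converse we go back and forth. Let $f:A\to A'$ be a similarity and $x\in\UU\cup\KK$. Add points of $\KK$ to $A$, including $x$ if $x\in\KK$, so that $A\cup\{x\}$ becomes closed. Extend $f$ to these points $\cK$-elementarily. It remains a similarity.

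If $x\notin\KK$, transport the $L$-type of $x$ over $AP$ to $A'P$, using $f$ and corresponding order types over controlling sets. A finite part of the result has parameters $\bar q'$ in $P$. By $\cK$-elementarity there is $\bar q$ in $P$ with the corresponding order type over any given finite subset of $A\cap\KK$. So this finite part is consistent. By Lemma \ref{realize} the transported type has a realization in $\UU$, and we send $x$ to it.

For the last claim, add points of $\KK$ to $A$ so that it is closed together with either tuple, and extend the identity.
\end{proof}

Let $A$ be closed, and let $\bar a$ be a finite tuple whose entries are inserted in $P$, in a specified order, at cuts inside gaps of $A$. We call $\bar a$ \emph{generic over $A$} if every finite subset of $A\cap\KK$ that controls an $L(A)$-formula on $P$ also controls it on $P\cup\bar a$. Gaps are infinite, so this prescribes all of $\mathrm{tp}_L(\bar a/AP)$. We say that $\bar a$ is \emph{placed after} $\bar c\in P$ if each entry is inserted immediately after one of the $c_i$.

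\begin{lem}\label{gen}
Fix the way in which a tuple is placed after $\bar c$.

1) If $A$ is closed and disjoint from $\bar c$, then some $\bar a\in\UU$ so placed is generic over $A$. Its $L^+$-type over $A\bar c$ is unique.

2) For each $\delta(z,\bar y)$ there is an $L^+$-formula $\Gamma_\delta$ with the following property. If $A$ is closed and disjoint from $\bar c$, and $e\in A$, then $\Gamma_\delta(e,\bar c,\bar a)$ holds if and only if the finite subsets of $A\cap\KK$ controlling $\delta(e,\bar y)$ on $P$ control it on $P\cup\bar a$.
\end{lem}

\begin{proof}
1) Let $\psi(\bar w,\bar p)$ be in the prescribed type, and let $C\subset A$ control $\psi$ and $\exists\bar w\psi$. Some $(\bar u,\bar p')$ from $P$ has the order type of $(\bar a,\bar p)$ over $C$. Then $\psi(\bar u,\bar p')$ holds, hence so does $\exists\bar w\psi(\bar w,\bar p)$. Now apply Lemmas \ref{realize} and \ref{sim}.

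2) Let $\Gamma_\delta$ say that some $C$ of size at most $k_\delta$, disjoint from $\bar c$, controls $\delta(z,\bar y)$ on $P\cup\bar a$, and that at least $|\bar y|$ points of $P$ lie on each side of each $c_i$ before any point of $C$. For ``if'', take $C\subset A$. For ``only if'', let $C_0\subset A$ control $\delta(e,\bar y)$ on $P$. Every $|\bar y|$-tuple from $P\cup\bar a$ has the same order type over $C\cup C_0$ as some tuple from $P$, so $C_0$ controls $\delta(e,\bar y)$ on $P\cup\bar a$.
\end{proof}

\section*{Moving an exception along the sequence}

In the next two lemmas $R\subset\VV$ is a dense indiscernible sequence without endpoints, and only $L$ is used. A cut of $R$ is \emph{irrational} if both sides are nonempty and neither has an element adjacent to the cut. We consider finite tuples whose entries are assigned, in a specified order, to irrational cuts.

Such a tuple \emph{fits} if inserting it in $R$ gives an indiscernible sequence. It is a \emph{limit over} $X\supseteq R$ if it satisfies each $L(X)$-formula that holds of all tuples from $R$, ordered in the same way, lying just to the right of its cuts. By Fact \ref{shrink} this specifies a complete type over $X$. Limits fit, and for tuples at disjoint sets of cuts,
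\[
(*)\qquad \bar a\bar b\text{ is a limit over }X\iff \bar a\text{ is a limit over }X\text{ and }\bar b\text{ is a limit over }X\bar a .
\]

\begin{lem}\label{sbc}
Let $\bar a$ and $\bar b$ be at disjoint sets of cuts, and suppose that each of them fits. Suppose that $\theta(\bar a,\bar b,\bar q)$ holds, with $\theta\in L$ and $\bar q\in R$. Move the cuts and $\bar q$ to new irrational cuts and a new $\bar q'$, preserving the order. Then for any $X\supseteq R$ there are $\bar a',\bar b'$ at the new cuts, each a limit over $X$, such that $\theta(\bar a',\bar b',\bar q')$ holds.
\end{lem}

\begin{proof}
Otherwise there are $\alpha(\bar w)$ and $\beta(\bar z)$ in the two limit types such that $\theta(\bar w,\bar z,\bar q')$ implies $\neg\alpha(\bar w)\vee\neg\beta(\bar z)$. Just to the right of the new cuts choose disjoint open intervals, missing $\bar q'$, on which $\alpha$ and $\beta$ hold.

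We build indiscernible sequences $R=R_0\subset R_1\subset\dots$, each obtained from the previous one by inserting finitely many points. At step $j$ pick an irrational cut of $R$ in each interval, to the right of those picked before. Every finite subset of $R_j$ containing $\bar q'$ maps increasingly into $R$ so that $\bar q'$ goes to $\bar q$ and the picked cuts go to the original ones. By compactness there are $\bar a_j,\bar b_j$ at the picked cuts, each fitting in $R_j$, with $\theta(\bar a_j,\bar b_j,\bar q')$. One of $\alpha(\bar a_j)$ and $\beta(\bar b_j)$ fails. We insert only the corresponding tuple.

Say $\alpha$ fails infinitely often. Interleaving the inserted $\bar a_j$ with tuples from $R$, we get an indiscernible sequence along which $\alpha$ alternates infinitely often. This contradicts $NIP$.
\end{proof}

\begin{lem}\label{move}
Let $U,W$ be disjoint open intervals of $R$, let $X\supseteq R$, and suppose that $U$ is indiscernible over $Y\cup(R\setminus U)$. Let $b$ be a tuple at a single cut $\gamma$ inside $U$ which is a limit over $X$. Suppose that $b$ satisfies an $L(Y)$-formula $\psi$ that fails for increasing tuples from $U$. Then some tuple at cuts inside $W$ is a limit over $X$ but not over $YR$.
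\end{lem}

\begin{proof}
Say $W$ is to the left of $U$; the other case is symmetric. Let $m$ be greatest such that some $\bar b=b_1\dots b_m$ fits, where each $b_l$ is at its own cut inside $U$ and satisfies $\psi$. It exists by $NIP$, since $\psi$ fails on the tuples of $U$ in between. By the indiscernibility of $U$ and compactness, we may take these cuts to the left of $\gamma$.

If $\bar b'\equiv_{YR}\bar b$, then $\bar b'b$ does not fit, by maximality. By compactness there are $\bar q\in R$ and an $L$-formula $\epsilon$, true of all tuples from $R$ ordered like $(\bar b,b,\bar q)$, such that
\[
\models\neg\epsilon(\bar b',b,\bar q)\qquad\text{for all }\bar b'\equiv_{YR}\bar b .
\]
Shrink $W$ so that it misses $\bar q$. Let $V$ consist of $W$ and the points of $R$ between $W$ and $\gamma$. Let $\bar t$ list in increasing order $\bar b$ and the entries of $\bar q$ in $V$. Write $\neg\epsilon(\bar b,b,\bar q)$ as $\chi(\bar t,b)$, with the other entries of $\bar q$ as parameters. Note that $\chi(\bar u,b')$ fails whenever $b'$ fits at $\gamma$ and $\bar u$ is increasing from $V$.

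Let $s$ be greatest such that there are a fitting $b'$ at $\gamma$, a fitting $\bar a$ at cuts inside $V$, and increasing tuples $\bar t_1<\dots<\bar t_s$ from $V\cup\bar a$, no two sharing a cut, with $\chi(\bar t_i,b')$ for all $i$. It exists by $NIP$ and the previous remark. By Lemma \ref{sbc} we may assume that $\bar a$ and all $\bar t_i$ lie inside $W$, and that $\bar a$ and $b'$ are each limits over $X$. Conjugating over $X$, we may assume $b'=b$.

Suppose $\bar a$ were a limit over $YR$. Then there is $\bar b'\equiv_{YR}\bar b$ such that $\bar a$ is a limit over $YR\bar b'$, and so $\bar a\bar b'$ fits. Replacing $\bar b$ by $\bar b'$ in $\bar t$ gives a further tuple $\bar t_{s+1}$, contradicting the choice of $s$.
\end{proof}

The following proposition is the only place where almost smallness is used.

\begin{prop}\label{dich}
Assume $I$ is almost small. Let $A\subseteq D$ be real sets, let $x\in\UU$, and suppose that $D$ and $D\cup\{x\}$ are closed. Let $G$ be a gap of $D$. Then one of the following holds.

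a) Some $x'\in\MM$ satisfies $x'\equiv_{AP}x$.

b) There are $\delta$, $n$ and a tuple $e$ from $A\cup\{x\}$ with the following property. For every $c\in G$ there is an $n$-tuple $\bar a\in\UU$, placed after $c$ and generic over $D$, such that $\neg\Gamma_\delta(e,c,\bar a)$.
\end{prop}

\begin{proof}
We may assume $x\notin P$, as otherwise a) holds. Put $Y_0=A\cup\{x\}$.

\smallskip
\emph{Step 1: a real approximation.} Let $\Delta$ be a finite set of $L(\MM)$-formulas and let $C\subset\KK\cup\{\pm\infty\}$ be finite. Then some $x'\in\MM$ agrees with $x$ on $\Delta$ for all tuples from $P$ in suitable punctured neighbourhoods of the points of $C$. Indeed, this is a first-order scheme. It holds in $B^*$, because the neighbourhoods can be chosen to miss the finite set $F$.

By saturation we find $x'\in\MM$ and $P_1\subseteq P$ with $x'\equiv_{DP_1}x$. Here $P_1$ contains $P\cap D$, and the trace on $P$ of a punctured neighbourhood of each point of $D_\infty=(D\cap\KK)\cup\{\pm\infty\}$.

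Between any $u\in D_\infty$ and any $q\in P\setminus D$ there are infinitely many points of $P_1$. To see this, say $u<q$, and put $u_0=u$ and $u_{i+1}=\inf\{p\in P:p>u_i\}$. These points lie in $D_\infty$ and below $q$. If $u_{i+1}=u_i$ for some $i$, use the neighbourhood of $u_i$. Otherwise $u_1,u_2,\dots$ are distinct points of $P\cap D$.

\smallskip
\emph{Step 2: an exception.} Assume a) fails. Then there are a formula $\phi$ over $A\cup(P\cap D)$ and an increasing $\bar q$ from $P\setminus D$ with $\phi(x',\bar q)\wedge\neg\phi(x,\bar q)$.

Let $P_0\subseteq P$ meet each class of the finite distance relation in one point. By saturation $P_0$ is dense, and it has irrational cuts inside every gap of $D$. These determine cuts of $P$, and in Steps 2 and 3 we use only such cuts. Limits at them are the same along $P_0$ and along $P$. A tuple at such cuts is generic over $D$ exactly when it is a limit over $DP$.

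Choose one such cut in each gap meeting $\bar q$. We claim that some $\bar b\in\VV$ is generic over $D$ and satisfies $\phi(x,\bar b)$, where $\bar b$ is ordered like $\bar q$ and $b_i$ is at the cut chosen in the gap of $q_i$.

Let $\psi(\bar w,\bar p)$ be in the generic type, with $\bar p$ from $P\setminus D$. Put $\chi(x,\bar p)=\exists\bar w(\psi(\bar w,\bar p)\wedge\phi(x,\bar w))$. Take $C\subset D\cap\KK$ which controls $\psi$ and $\chi(x,\bar y)$ and separates the gaps meeting $\bar q$. There is $\bar p'$ from $P_1$ such that $(\bar q,\bar p')$ has the order type of $(\bar b,\bar p)$ over $C$. For this, use Step 1 in the $C$-intervals meeting $\bar q$, and $D\cap\KK\prec\KK$ in the others. Now $\bar q$ witnesses $\chi(x',\bar p')$. Hence $\chi(x,\bar p')$ holds, and so does $\chi(x,\bar p)$. This proves the claim.

On the other hand, $\phi(x,\bar u)$ fails for all $\bar u$ from $P$ having the order type of $\bar q$ over $D\cap\KK$. Thus $\bar b$ is a limit over $DP$ but not over $Y_0P$.

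\smallskip
\emph{Step 3: moving it into $G$.} Among the tuples with this last property, choose $\bar b$ with the fewest cuts outside $G$. Suppose that one such cut $\gamma$ remains. Write $\bar b=\bar b_0b$, where $b$ is the part at $\gamma$. By minimality $\bar b_0$ is a limit over $Y_0P$. By $(*)$, $b$ is a limit over $X=DP\bar b_0$ but not over $Y_0P\bar b_0$. So for some $\bar p\in P$, a formula $\psi$ over $Y=Y_0\bar b_0\bar p$ holds of $b$ and fails for tuples just to the right of $\gamma$.

Choose open intervals $U$ and $W$ of $P_0$, with $U$ around $\gamma$ inside its gap and $W\subset G$, whose convex hulls miss $\bar p$ and the cuts of $\bar b_0$. Since $D\cup\{x\}$ is closed and $\bar b_0$ is a limit over $Y_0P$, the sequence $U$ is indiscernible over $YW$. Lemma \ref{move}, applied to $R=U\cup W$, gives $\bar a$ inside $W$ which is a limit over $X$ but not over $Y_0P\bar b_0$. By $(*)$, the tuple $\bar b_0\bar a$ contradicts minimality. So all cuts of $\bar b$ are inside $G$.

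\smallskip
\emph{Step 4: placing it after $c$.} There are now $\delta$, a tuple $e$ from $Y_0$, an increasing $\bar t$ from $G\cup\bar b$ and $\bar q'$ from $P\setminus G$ with the following property. The formula $\delta(e,\bar t,\bar q')$ holds, but it fails when $\bar t$ is replaced by an increasing tuple from $G$. Let $n=|\bar t|$ and let $c\in G$.

Take $\psi(\bar w,\bar p)$ in the generic type over $D$ of an $n$-tuple placed after $c$. Move the entries of $\bar p$ in $G$ within $G$, preserving their order, so that those $\leq c$ go to the left of $\bar t$ and the others to its right. Call the result $\bar p'$. Then $\bar t$ witnesses $\exists\bar w(\psi(\bar w,\bar p')\wedge\delta(e,\bar w,\bar q'))$. As $D\cup\{x\}$ is closed, the same formula holds with $\bar p$ in place of $\bar p'$. By Lemma \ref{realize} some $\bar a\in\UU$ is generic over $D$ and satisfies $\delta(e,\bar a,\bar q')$. By Lemma \ref{gen}, $\Gamma_\delta(e,c,\bar a)$ fails.
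\end{proof}

\section*{Dependence of $T_P$}

Reversing the order if necessary, fix $\kappa\in K\cup\{-\infty\}$ at which $I$ accumulates from the right. Let $G_B$ be the set of points of $P$ above $\kappa$ and below $K\cap(\kappa,\infty)$. For a closed $D\supseteq B$, let $G_D$ be the set of points of $G_B$ lying above every point of $D\cap\KK$ that is below $K\cap(\kappa,\infty)$. By saturation $G_D$ is nonempty, and it is a gap of $D$.

Let $\q$ be a global type in the full language which is finitely satisfiable in $B$. Its realizations are real. Let $\q^{(m)}$ be the type of a Morley sequence $(d_1,\dots,d_m)$, in which each $d_l$ realizes $\q$ over the earlier terms. It is again finitely satisfiable in $B$.

Fix $n$ and a formula $\delta(z,\bar y)$, with $z$ among the variables of $\q$. Call a word $w\in\{0,1\}^m$ \emph{realized} if, for $(d_1,\dots,d_m)\models\q^{(m)}|B$, there are $c\in G_B$ and an $n$-tuple $\bar a\in\UU$, placed after $c$ and generic over $B$, such that
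\[
\models\neg\Gamma_\delta(d_l,c,\bar a)\iff w_l=1\qquad(1\leq l\leq m).
\]
By Lemma \ref{gen}, the existence of $c$ and $\bar a$ depends only on the $L^+$-type of $(d_1,\dots,d_m)$ over $B$.

\begin{lem}\label{base}
Let $w$ be realized and let $D\supseteq B$ be real and closed. Then there are witnesses with $(d_1,\dots,d_m)\models\q^{(m)}|D$, with $c\in G_D$, and with $\bar a$ generic over $D$.
\end{lem}

\begin{proof}
Start with witnesses $E=(d_1,\dots,d_m)\models\q^{(m)}|B^*$, $c$ and $\bar a$. Add points of $\KK$ to $Ec$ to get a real tuple $H$ such that $BH\bar a$ is closed. Since $B^*$ is a model, $\mathrm{tp}(H/B^*)\cup\q^{(m)}$ is finitely satisfiable in $B$. Extend it to a global type $\rr$ with the same property. By finite satisfiability, the $c$-coordinate of any realization of $\rr|D$ lies in $G_D$.

We construct $H_j\models\rr|DH_{<j}\bar a_{<j}$, with $c$-coordinate $c_j$, and tuples $\bar a_j$ placed after $c_j$. We require that $H_j\bar a_j\equiv^+_BH\bar a$ and that $\bar a_0\dots\bar a_j$ be generic over $B$.

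Given $H_j$, choose $\bar a^*$ with $H_j\bar a^*\equiv^+_BH\bar a$. The sets $BH_j$ and $BH_j\bar a^*$ are closed, and by finite satisfiability they miss $c_{<j}$. The formulas $\Gamma_{\delta'}(z,c_{<j},\bar a_{<j})$ hold for all $z$ from $B$, hence for all $z$ from $BH_j$. So $\bar a_{<j}$ is generic over $BH_j$.

Let $\bar a'$ be placed like $\bar a_{<j}$ and generic over $BH_j\bar a^*$. Then $\bar a'\bar a^*$ is generic over $B$. Indeed, in any given formula we can first replace the entries from $P\cup\bar a'$ by points of $P$, keeping their order type over $c_j$ and a controlling set, and then use the genericity of $\bar a^*$. By Lemma \ref{gen} we can choose $\bar a_j$ with $\bar a_j\bar a_{<j}\equiv^+\bar a^*\bar a'$ over $BH_jc_{<j}$. This completes the construction.

The sequence $P\cup\bar a_0\cup\bar a_1\cup\dots$ is indiscernible. By finite satisfiability the $c_j$ are pairwise infinitely far apart in $P$. Fix $\delta'(z,\bar y)$ and $e\in D$, and cut this sequence into pieces by Fact \ref{shrink}. For all but finitely many $j$, a single piece contains $c_j$, $\bar a_j$ and $|\bar y|$ points of $P$ on each side. For such $j$, the subsets of $D$ controlling $\delta'(e,\bar y)$ on $P$ control it on $P\cup\bar a_j$, so $\Gamma_{\delta'}(e,c_j,\bar a_j)$ holds. All the $H_j$ have the same type over $D$, and we conclude by compactness.
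\end{proof}

\begin{lem}\label{word}
There is a realized word $w$ such that $1w$ is not realized.
\end{lem}

\begin{proof}
The empty word is realized by Lemma \ref{gen}. Long alternating words are not, since $L^+$-formulas are $NIP$. A shortest word that is not realized is therefore $0w$ or $1w$, with $w$ realized. Apply Lemma \ref{base} to $w$, with $D$ containing a realization $d_0$ of $\q|B$. Then $\Gamma_\delta(d_0,c,\bar a)$ holds, so $0w$ is realized.
\end{proof}

We can now run the back-and-forth inside the real structure.

\begin{prop}\label{forth}
Assume $I$ is almost small. Let $f:A\to A'$ be a similarity between real closed sets containing $B$, and suppose that $f$ fixes $B$. Then for every real $x$, the map $f$ extends to a similarity between real closed sets with $x$ in its domain.
\end{prop}

\begin{proof}
By Lemma \ref{sim} we can extend $f$ to points of $\KK$. So assume that $x\in\MM\setminus P$, and that $A$ and $A\cup\{x\}$ are closed. Let $d$ enumerate $A\cup\{x\}$. For $x'\in\UU$, let $d[x']$ be the image of $d$ under $f\cup\{x\mapsto x'\}$. Call $x'$ \emph{good} if $d[x']\equiv^+d$. Good elements exist by Lemma \ref{sim}. Suppose for a contradiction that none is real.

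Let $\q$ be a global extension of $\mathrm{tp}(d/B^*)$ that is finitely satisfiable in $B$.

\smallskip
\emph{Claim.} Let $x'$ be good, let $D\supseteq A'$ be real, and suppose that $D$ and $D\cup\{x'\}$ are closed. Then there are $x''\equiv^+_Dx'$, an integer $m$, a tuple $E\models\q^{(m)}|D$ and an $L^+(B)$-formula $\rho$ such that $\rho(d[x''],E)$ holds and $\neg\rho(d[x''],\bar v)\in\q^{(m)}$.

\smallskip
Apply Proposition \ref{dich} to $A'$, $D$, $x'$ and $G_D$. By Lemma \ref{sim}, case a) would give a real good element. So we get $\delta$ and $n$ as in b). Take $w$ from Lemma \ref{word}, and witnesses $E,c,\bar a$ for $w$ over $D$ from Lemma \ref{base}.

By b), some $\bar a'$ placed after $c$ is generic over $D$ and satisfies $\neg\Gamma_\delta(d[x'],c,\bar a')$. By Lemma \ref{gen} there is $x''$ with $x''\bar a\equiv^+_{Dc}x'\bar a'$. Then $c,\bar a$ produce the word $1w$ on $(d[x''],E)$. Since $1w$ is not realized, this tuple does not have the $L^+$-type over $B$ of a Morley sequence of $\q$. But $d[x'']\equiv^+_Bd$, and $\q^{(m)}$ is $B$-invariant, also in $L^+$. So $E$ does not realize the $L^+$-part of $\q^{(m)}$ over $Bd[x'']$. This proves the claim.

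\smallskip
Let $\lambda=|A|+|L^+|$. For $\alpha\leq\lambda^+$ we build increasing real sets $D_\alpha\supseteq A'$ and good elements $x_\alpha$. We require that $D_\alpha$ and $D_\alpha\cup\{x_\alpha\}$ be closed, and that $x_\beta\equiv^+_{D_\alpha}x_\alpha$ for $\beta>\alpha$.

At a successor step the claim gives $x_{\alpha+1}$, $m_\alpha$, $E_\alpha$ and $\rho_\alpha$. We then take $E'_\alpha\models\q^{(m_\alpha)}|D_\alpha E_\alpha x_{\alpha+1}$, and let $D_{\alpha+1}$ contain $D_\alpha E_\alpha E'_\alpha$. At limit steps we realize the union of the types. In both cases we add points of $\KK$ to get closed sets.

For $d^*=d[x_{\lambda^+}]$ we have $\rho_\alpha(d^*,E_\alpha)\wedge\neg\rho_\alpha(d^*,E'_\alpha)$ for all $\alpha<\lambda^+$. Infinitely many $\alpha$ share the same $m$ and $\rho$. Their tuples $E_\alpha,E'_\alpha$, in order of construction, form a Morley sequence of $\q^{(m)}$ over $B$. This sequence is indiscernible, and $\rho(d^*,\bar v)$ alternates infinitely often along it. This contradicts the fact that $(N,\cK)$ is $NIP$.
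\end{proof}

\begin{thm}\label{main}
Let $T$ be $NIP$ and let $I$ be an almost small indiscernible sequence in $M\models T$, of any order type. Then $T_P$ is $NIP$. More precisely, for every $\cK$ as above:

1) every formula of $(M,\cK)$ is equivalent to a bounded formula with parameters;

2) the definable subsets of $K^n$ in $(M,\cK)$ are definable, with parameters, in $\cK$;

3) $(M,\cK)$ is $NIP$.
\end{thm}

\begin{proof}
By Proposition \ref{forth}, the similarities between real closed sets that contain and fix $B$ form a back-and-forth system in $(\MM,\KK)$. So they are elementary in that structure.

Suppose two real tuples satisfy the same bounded formulas over $B$. By saturation we can add points of $\KK$ to both, keeping this property, until each forms a closed set with $B$. The resulting map is a similarity. Hence the two tuples have the same type over $B$ in $(\MM,\KK)$, and 1) follows by compactness.

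Point 2) follows from 1) and Fact \ref{shrink}. For 3), note that a bounded formula has the same truth values in $(M,\cK)$ as in $(N,\cK)$, which is $NIP$.
\end{proof}

For indiscernible sets nothing remains of the hypothesis.

\begin{cor}\label{sets}
Let $T$ be $NIP$ and let $I$ be any infinite indiscernible set in any model $M$. Then $I$ is almost small, in any ordering. In particular $T_P$ is $NIP$.
\end{cor}

\begin{proof}
For each $\delta(z,\bar y)$ there is $k$ with the following property: for every $e$, the formula $\delta(e,\bar y)$ is constant on the injective tuples from $I$ outside some set of size at most $k$. Indeed, pairwise disjoint injective tuples form an indiscernible sequence. By $NIP$, one of the two truth values therefore has a maximal family of pairwise disjoint injective tuples of bounded size, and we remove its union.

Now let $e$ and $\Delta$ be given. We may assume that $\Delta$ is closed under identification of the variables $\bar y$. Let $r$ bound $|\bar y|$. For each $e'$, let $F_{e'}$ be a set as above that works for all of $\Delta$, and let $k$ bound the sizes of these sets. Take $S\subset I\setminus F_e$ of size $k+r$, and $e'\in M$ that agrees with $e$ on $\Delta$ for tuples from $S$. At least $r$ points of $S$ lie outside $F_{e'}$, so $F=F_e\cup F_{e'}$ is as required.
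\end{proof}

\begin{cor}\label{stable}
If $T$ is stable and $I$ is any indiscernible sequence in any model of $T$, then $T_P$ is stable.
\end{cor}

\begin{proof}
The sequence $I$ is an indiscernible set. Let $\lambda=\lambda^{|T|}$. It is enough to show that there are at most $\lambda$ types over any model $(M,I)$ of $T_P$ with $|M|=|I|=\lambda$. Order $I$ like $\lambda\times[0,1)$, lexicographically, with the least point removed. This order is dense and complete, so we may take $\cK=(I,<)$. By Corollary \ref{sets} and Theorem \ref{main}, it suffices to count bounded types over $M$.

By the first paragraph of the previous proof and elementarity, $P\setminus I$ is an indiscernible set over $M$. Let $x\in\MM$. By stability \cite[III.3]{Sh} there is a tuple $\bar c_0$ from $P\setminus I$, of length $|T|$, such that $P\setminus(I\cup\bar c_0)$ is indiscernible over $Mx\bar c_0$. Let $\bar c$ extend $\bar c_0$ by $\omega$ further points of this set. For $\bar q$ from $P$, the $L$-type of $x\bar q$ over $M$ is then determined by $\mathrm{tp}_L(x\bar c/M)$ and the equalities among $\bar q$, $\bar c$ and $I$.

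By quantifier elimination for dense orders, the bounded type of $x$ over $M$ is thus determined by $\mathrm{tp}_L(x\bar c/M)$ and the order type of $\bar c$ over $I$. There are at most $\lambda^{|T|}=\lambda$ possibilities for each, since $T$ is stable and $I$ is complete.
\end{proof}

\begin{rem}
Almost smallness cannot be dropped from Theorem \ref{main}, even for the dense complete sequences of \cite{CS0}. Here is a variant of the counterexample in \cite{CS2}.

Let $T$ be the theory of a dense linear order $Y$ without endpoints, an infinite set $S$, and maps $\pi_1,\pi_2:Y\to S$ such that every fibre of $(\pi_1,\pi_2)$ is dense. By back-and-forth $T$ eliminates quantifiers, and so it is $NIP$. Take $S$ countable and $Y=\mathbb R\times[0,1]$, ordered lexicographically. Make every fibre dense in each $\{t\}\times(0,1)$, and make $(\pi_1,\pi_2)$ constant on $I=\mathbb R\times\{0\}$. Then $I$ is indiscernible of order type $\mathbb R$.

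The point $(t,1)$ is the infimum of the part of $I$ above $(t,0)$. So $\mathbb R\times\{1\}$ is definable in $(M,I)$. We are free to let $(\pi_1,\pi_2)$ map this set onto the edge relation of a random graph on $S$, and then $T_P$ has $IP$.

On the other hand, almost smallness is not a necessary condition. The sequence $\mathbb Z$ is not almost small in $(\mathbb Q,<)$, and this pair is $NIP$.
\end{rem}

\begin{rem}
The parameters in Theorem \ref{main} are needed, as Shelah's example in \cite[Lemma 0.3]{BBS} shows. Take $\omega\times\omega$ with its two coordinate equivalence relations, given uniformly by the two points of a second sort, and let $I=\{(i,i+1):i<\omega\}$. The two points have the same $L$-type over the indiscernible set $I$. However, $I$ meets all classes of only one of the two relations.
\end{rem}

Because of these parameters, our argument leaves the following undecided.

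\begin{question}
If $T$ is $NIP$ and $I$ is an arbitrary indiscernible set, is $I$ still indiscernible in $T_P$?
\end{question}

\end{document}
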